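\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The second Severi line in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective manifold of general type and maximal Albanese dimension, of dimension $n$ and irregularity $q$. We prove that
$\vol(X)\geq 2\,n!\,(\chi(\omega_X)+q-n)$
whenever $n\geq 6$, and also for $n\geq 3$ if $X$ has a higher irrational pencil. This is the higher dimensional form of Manetti's conjecture, and it requires no bound on the ratio $\vol(X)/\chi(\omega_X)$. The inequality is sharp for all values $\chi(\omega_X)\geq q-n\geq 1$.

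For $n\geq 6$ and $q\geq n+2$ we also classify the varieties attaining equality: their canonical models are double covers of the product of a curve and a principally polarized Abelian variety.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, of general type and of maximal Albanese dimension. We write $\vol(X)$ for its canonical volume and $q$ for its irregularity. The Severi inequality
\begin{equation}\label{eq_severi}
\vol(X)\geq 2\,n!\,\chi(\omega_X)
\end{equation}
is due to Pardini for surfaces \cite{Pa}, and to Barja and Zhang in general \cite{Ba,Zh1}. For $n\geq2$ equality forces $q=n$ \cite{BPS2}. The subject of this paper is the exact amount by which \eqref{eq_severi} improves when $q>n$.

For surfaces the answer is now known. Manetti \cite{Ma} conjectured that $K_X^2\geq 4\chi+4(q-3)$ for minimal $X$ with $q\geq4$, and Mendes Lopes and Pardini \cite{MP} obtained a first bound of this kind for ample $K_X$. Under the assumption $K_X^2<\frac92\chi$, Lu and Zuo \cite{LZ} proved that
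\begin{equation}\label{eq_lz}
K_X^2\geq 4\chi+4(q-2).
\end{equation}
In the same range, Conti classified the surfaces on this second Severi line \cite{Co1} and carried the theory over to odd characteristic \cite{Co2}. Recently Du, Ling and L\"u \cite{DLL}, building on \cite{DL}, proved Manetti's conjecture and listed all the exceptions to \eqref{eq_lz}.

Jiang \cite[Introduction, Question (2)]{Ji} asked for a refinement of \eqref{eq_severi} involving the irregularity in arbitrary dimension. Our main result gives the optimal one. Recall that a \emph{higher irrational pencil} on $X$ is a rational fibration onto a smooth variety $B$ of maximal Albanese dimension with $0<\dim B<n$ and $q(B)>\dim B$.

\begin{theorem}\label{thm_main}
Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension. Assume that $n\geq 6$, or that $n\geq3$ and $X$ has a higher irrational pencil. Then
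\begin{equation}\label{eq_main}
\vol(X)\geq 2\,n!\,\bigl(\chi(\omega_X)+q-n\bigr).
\end{equation}
\end{theorem}

For $n=2$ the inequality \eqref{eq_main} reads as \eqref{eq_lz}. Thus in dimension at least six both the assumption on the slope and the exceptions disappear.

\begin{theorem}\label{thm_eq}
Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension. Assume that $n\geq6$ and $q\geq n+2$, or that $n\geq4$ and $X$ has a higher irrational pencil. Then equality holds in \eqref{eq_main} if and only if the canonical model of $X$ is a flat double cover of $C\times A_0$ defined by a divisor in $|2(L_C\boxtimes\Theta)|$. Here $C$ is a curve of genus $q-n+1$, $L_C\in\Pic(C)$, and $(A_0,\Theta)$ is a principally polarized Abelian variety.
\end{theorem}

Together with Example \ref{ex_line}, Theorem \ref{thm_main} determines the smallest volume for given invariants. For surfaces this was a question of Debarre, answered in \cite{DLL}.

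\begin{corollary}
Fix integers $n\geq6$ and $\chi\geq q-n\geq1$. The minimal volume of an $n$-fold of general type and maximal Albanese dimension with irregularity $q$ and $\chi(\omega_X)=\chi$ is $2\,n!\,(\chi+q-n)$.
\end{corollary}

We are not able to prove \eqref{eq_main} for all varieties of dimension $3$, $4$ or $5$ without higher irrational pencils. Section \ref{sec_partial} describes what remains.

The proofs for surfaces use explicit formulas for the invariants of double covers, or Noether's formula. We use instead the divisor $G$ of the Gauss map and its slope $\gamma=P^{n-1}G/P^n$ with respect to a nef part $P$ of $K_X$. The irregularity bounds $G^n$ from below. If $\gamma$ is small, the Hodge inequalities then make the volume large compared with $q$. If $\gamma$ is large, we show that the volume is large compared with $\chi$. For the second step we reduce modulo $p$ and pull back by the Frobenius morphism of an Abelian variety.

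Several ingredients are borrowed. The limit over \'etale covers is Pardini's \cite{Pa}, in the form developed in \cite{Ba,BPS1}. The Gauss map plays a role for surfaces in \cite{MP,DL}, and the behaviour of $K^2-4\chi$ under covers is exploited in \cite{LZ,Co1,DLL}. Lemma \ref{lem_frob} is in the spirit of Hilbert--Kunz theory (cf.\ \cite{Tr}) and of the filtration by truncated symmetric powers in \cite{Su}. Lemma \ref{lem_cliff} combines the valuations of \cite{LM} with Clifford's theorem and is close to the relative Clifford inequality of \cite{Zh2}.

Section \ref{sec_pre} collects the known results that we use and Section \ref{sec_ex} gives examples. In Section \ref{sec_count} we prove two estimates for spaces of sections, from which three refined Severi inequalities follow in Section \ref{sec_refined}. Section \ref{sec_vol} bounds the volume in terms of the irregularity. Theorems \ref{thm_main} and \ref{thm_eq} are proved in Sections \ref{sec_main} and \ref{sec_eq}.

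\paragraph{Notation and conventions}
Varieties are integral and projective, and are defined over $\mathbb C$ unless otherwise stated. A variety is \emph{admissible} if it is smooth, of positive dimension, of general type and of maximal Albanese dimension. For such an $X$, of dimension $n$, we put
\[
v(X)=\frac{\vol(X)}{n!},\qquad c(X)=q(X)-n,\qquad \Delta(X)=v(X)-2\chi(X),
\]
where $\chi(X)=\chi(\omega_X)$. We drop $X$ from the notation when it is clear. Thus \eqref{eq_main} says that $\Delta\geq 2c$. These numbers are birational invariants, so we change smooth models freely, and we attach them to singular varieties through a resolution.

The Albanese map of $X$ is $a\colon X\to A$ and its image is $Y$. We often omit pull-backs, and we write $t_+=\max\{t,0\}$.

\section{Preliminaries}\label{sec_pre}

\subsection{Known inequalities}

\begin{theorem}\label{thm_known}
Let $X$ be admissible of dimension $n$.
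\begin{enumerate}
\item[(a)] \cite{Ba,Zh1,BPS2} One has $v\geq2\chi$. If $n\geq2$ and equality holds, then $c=0$.
\item[(b)] \cite[Section 6]{BPS1} Let $n\geq 2$. If $a$ is not composed with an involution, then $v\geq\frac94\chi$. If $a$ is birational onto $Y$, then $v\geq\frac52\chi$.
\item[(c)] \cite{Ji} One has $v\geq2$. If $n\geq2$ and $v=2$, the canonical model of $X$ is a flat double cover of $A$ branched over a divisor in $|2\Theta|$, with $\Theta$ a principal polarization.
\item[(d)] \cite{Ka} If $X\to B$ is a fibration with general fibre $F$ and $B$ is of general type, then $v(X)\geq v(F)v(B)$.
\item[(e)] \cite{HZ} Let $X\to B$ be a fibration over a curve of genus $g$ with general fibre $F$. On a relatively minimal model,
$K_{X/B}^n\geq 2\,n!\,\bigl(\chi(X)-(g-1)\chi(F)\bigr)$.
\item[(f)] \cite[Theorem 1.1]{DL}, \cite[Theorem 1.1]{DLL} Let $n=2$. If $a$ is birational onto $Y$, then $v\geq3\chi$. Moreover $\Delta\geq2c$, unless $X$ is birational to the symmetric square of a curve of genus $3$ or to a product of two curves one of which has genus $2$.
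\end{enumerate}
\end{theorem}

In (d), let $K$ be the pull-back of the canonical divisor of the canonical model of $X$ \cite{BCHM}. We will also use that
\begin{equation}\label{eq_fibre}
(K|_F)^{\dim F}=\vol(F).
\end{equation}
Indeed the direct image of $\omega_{X/B}^{r}$ is weakly positive \cite{Vi} and $K_B$ is big. So for every $r$ there is $s>0$ such that all products of $s$ sections of $rK_F$ extend to $X$.

Let $P$ be a nef and big $\mathbb Q$-Cartier divisor on a variety of dimension $n$, in any characteristic. For $G$ nef and $L$ arbitrary one has
\begin{equation}\label{eq_kt}
\frac{P^{n-k}G^k}{P^n}\leq\Bigl(\frac{P^{n-1}G}{P^n}\Bigr)^k,
\qquad
\frac{\vol(L)}{P^n}\leq \Bigl(\frac{P^{n-1}L}{P^n}\Bigr)_+^n .
\end{equation}
These are consequences of the Khovanskii--Teissier inequalities, the second through Fujita approximation \cite{Ta}.

Fix a very ample divisor $H$ on $A$, and let $a_m\colon X_m\to A$ be the base change of $a$ by the multiplication by $m$. The cover $X_m\to X$ is connected and \'etale of degree $m^{2q}$. The divisor $H_m=a_m^*H$ is numerically equivalent to $m^{-2}$ times the pull-back of $a^*H$. By generic vanishing, $\chi(X)$ is the minimum of $h^0(K_X+\alpha)$ for $\alpha\in\Pic^0(A)$, and the same holds on $X_m$.

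\subsection{Pencils and the Gauss divisor}

On a suitable model of $X$, the saturation $\widehat T$ of $T_X$ in $a^*T_A$ is a subbundle. We call $N=a^*T_A/\widehat T$ the \emph{normal bundle} and $G=\det N$ the \emph{Gauss divisor}. The bundle $N$ is globally generated of rank $c$. The determinant of $T_X\to\widehat T$ vanishes on an effective divisor $J\sim K_X-G$. The $n$-forms coming from $A$ generate $\O_X(G)$ and define the Gauss map.

Take $c$ general sections of $N$ and saturate their partial spans. After a further blow-up, we obtain a filtration of $N$ by subbundles whose quotients are effective line bundles $Q_1,\dots,Q_c$, with $\sum Q_j\sim G$.

We call a smooth variety of maximal Albanese dimension \emph{primitive} if $c\geq1$ and it has no higher irrational pencil. Among the higher irrational pencils on a variety, one with base of minimal dimension has primitive base.

\begin{proposition}\label{prop_prim}
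Let $X$ be primitive. Then $Y$, and hence $X$, is of general type, and $\chi\geq c$. The Gauss map is generically finite, and its image spans a projective space of dimension at least $nc$.
\end{proposition}

\begin{proof}
If $Y$ were not of general type, its Ueno fibration would induce a higher irrational pencil. Hence the Gauss map is generically finite \cite[(4.14)]{GH}. The inequality $\chi\geq c$ is the Castelnuovo--de Franchis inequality of Pareschi and Popa \cite{PP}. By \cite[Theorem 1.14]{Ca}, the kernel of $\bigwedge^nH^0(\Omega^1_X)\to H^0(K_X)$ contains no nonzero decomposable vector. So the projection from this kernel is finite on the Grassmannian, which has dimension $nc$.
\end{proof}

If $X$ is primitive and $a$ factors through a dominant map $X\dashrightarrow Z$, then $Z$ is primitive with the same Albanese variety.

\section{Examples}\label{sec_ex}

\begin{example}[cf.\ {\cite[Example 3.1]{Co1}} for surfaces]\label{ex_line}
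Let $n\geq3$, let $C$ be a curve of genus $g\geq2$ and let $(A_0,\Theta)$ be a principally polarized Abelian variety of dimension $n-1$. Put $L=L_C\boxtimes\Theta$ with $\deg L_C=e\geq0$. Let $X$ be a resolution of a double cover of $C\times A_0$ which is defined by a divisor in $|2L|$ and has canonical singularities. The K\"unneth formula gives
\[
c=g-1,\qquad \chi=g-1+e,\qquad v=2(2g-2+e),
\]
so $\Delta=2c$. If $C$ is hyperelliptic and $L_C$ is $e$ times a Weierstrass point, then $|2L|$ is free and the general cover is smooth. Hence all pairs $\chi\geq c\geq1$ occur.
\end{example}

\begin{example}\label{ex_small}
We call \emph{exceptional} the curves of genus at least $2$, for which $v=2c$, and the surfaces birational to one of the following:
\begin{itemize}
\item the symmetric square of a curve of genus $3$, with $(v,\chi,c)=(3,1,1)$;
\item a product of two curves of genus $2$, with $(v,\chi,c)=(4,1,2)$.
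\end{itemize}
All of them violate \eqref{eq_main}. The product of an exceptional surface and a curve of genus $2$ has $\Delta=2c$, so Theorem \ref{thm_eq} does not extend to $n=3$.
\end{example}

\section{Counting sections}\label{sec_count}

\subsection{The Frobenius estimate}

For a variety $B$ over an algebraically closed field of characteristic $p$, let $B'\to B$ be the linear Frobenius morphism with target $B$. A line bundle $Q$ on $B$ has a twist $Q'$ on $B'$, and $pQ'$ is the pull-back of $Q$.

\begin{lemma}\label{lem_frob}
In characteristic $p$, let $b\colon B\to A$ be a generically unramified morphism from a smooth variety to an Abelian variety. Assume that the saturation of $T_B$ in $b^*T_A$ is a subbundle, and that the quotient $N$ has a filtration with invertible quotients $Q_1,\dots,Q_c$. Let $Z\to B$ be a generically smooth morphism from a smooth variety, and put $\widetilde Z=Z\times_BB'$. If $M\in\Pic(Z)$ satisfies $h^0(M+\alpha)\geq h$ for all $\alpha\in\Pic^0(A)$, then for general $\alpha$
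\[
p^{\dim A}\,h\leq\sum_{\nu\in\{0,\dots,p-1\}^c}h^0\Bigl(\widetilde Z,\;M+\alpha-\sum_j\nu_jQ_j'\Bigr).
\]
\end{lemma}

\begin{proof}
The scheme $\widetilde Z$ is finite and flat over $Z$, irreducible and generically reduced, so it is integral. Let $\Gamma$ be the kernel of the isogeny $A'\to A$ and put $W=Z\times_AA'$.

The direct image of $\O_{A'}$ on $A$ is also the direct image of the Poincar\'e bundle restricted to $A\times\Gamma^\vee$. Here $\Gamma^\vee$ is the kernel of the dual isogeny, which has length $p^{\dim A}$. For general $\alpha$, the scheme $\alpha+\Gamma^\vee$ lies in the open subset of $\Pic^0(A)$ where the cohomology of the twists of $M$ is locally free and commutes with base change. Therefore
\[
h^0(W,M+\alpha)\geq p^{\dim A}\,h .
\]

The $\Gamma$-torsor $W\to Z$ is trivialized over $\widetilde Z$ by $b'\colon B'\to A'$. This gives a faithfully flat morphism $\widetilde Z\times\Gamma\to W$, $(z,g)\mapsto(z,b'(z)+g)$, and so an inclusion
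\[
H^0(W,M+\alpha)\subset H^0(\widetilde Z,M+\alpha)\otimes\O(\Gamma).
\]
Filter $\O(\Gamma)$ by the powers of its maximal ideal. The graded algebra is $\mathrm T(\Omega)$, where $\Omega=H^0(\Omega^1_{A'})$ and $\mathrm T$ denotes the symmetric algebra modulo the $p$-th powers of linear forms.

We claim that the initial form of a section on $W$ takes values in the subbundle $\mathrm T(N'^\vee)$ of $\mathrm T(\Omega)\otimes\O_{\widetilde Z}$. It is enough to check this near a general point. Choose \'etale coordinates $(x,y)$ on $A'$ such that $b'(B')=\{y=0\}$. The monomials $x^\beta y^\nu$ with all exponents less than $p$ are a basis of $\O_W$ over $\O_Z$, and the $x^\beta$ are a basis of $\O_{\widetilde Z}$ over $\O_Z$. Write the section as $\sum s_\nu(x)y^\nu$. Its initial form is $\sum s_\nu\,(dy)^\nu$, the sum being over the terms with $|\nu|$ minimal. This proves the claim.

It follows that $h^0(W,M+\alpha)\leq h^0(\widetilde Z,(M+\alpha)\otimes\mathrm T(N'^\vee))$. Finally, $\mathrm T(N'^\vee)$ has a filtration whose quotients are the line bundles $-\sum\nu_jQ'_j$.
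\end{proof}

\begin{remark}\label{rem_spread}
Data as in Lemma \ref{lem_frob} over $\mathbb C$ spread out over a finitely generated domain, so they have reductions in arbitrarily large characteristic. The hypothesis on $h^0(M+\alpha)$ passes to these reductions by semicontinuity on the dual Abelian scheme, which is irreducible.
\end{remark}

\begin{corollary}\label{cor_curve}
Let $C\to A$ be a nonconstant morphism from a smooth complex curve to an Abelian variety of dimension $q$. Assume that the quotient of $T_A|_C$ by the saturation of $T_C$ has a filtration with invertible quotients of degrees $y_1,\dots,y_{q-1}$. Then for every $M\in\Pic(C)$
\[
\min_{\alpha\in\Pic^0(A)}h^0(M+\alpha)\leq\int_{[0,1]^{q-1}}\Bigl(\deg M-\sum t_jy_j\Bigr)_+dt .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem_frob} to the reductions of $Z=B=C$. The term of index $\nu$ is at most $(p\deg M-\sum\nu_jy_j)_++1$. Divide by $p^q$ and let $p\to\infty$.
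\end{proof}

\subsection{The Clifford estimate}

\begin{lemma}\label{lem_cliff}
Let $Z$ be a variety of dimension $n$ over an algebraically closed field, and let $T$ be a smooth curve of genus $g\geq2$ in its smooth locus. Let $D_1,\dots,D_{n-1}$ be members of free linear systems which cut out $T$ transversally in a neighbourhood of $T$. Let $H$ be a free divisor with $HT\geq2$. For $L\in\Pic(Z)$ put $L^+=L+H+\sum D_i$.
\begin{enumerate}
\item[(i)] If $LT\leq2g-2$, then $2\,n!\,h^0(L)\leq\vol(L^+)$.
\item[(ii)] Let $L_0\in\Pic(Z)$ satisfy $L_0T\leq 2g-2$, and assume that a positive multiple of $L-L_0$ has a section which is nonzero on $T$. Then $2\,n!\,h^0(L)\leq2\vol(L^+)-\vol(L_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The successive orders of vanishing along $D_1$, $D_1\cap D_2,\dots,T$ assign to a section of $L$ an exponent $w\in\mathbb N^{n-1}$. The leading coefficients of exponent $w$ form a space $W_w(L)\subset H^0(T,L-\sum w_iD_i)$, and $h^0(L)=\sum_w\dim W_w(L)$. If $W_w(L)\neq0$, let $d_w\leq LT$ be the degree of its moving part. The theorems of Clifford and Riemann--Roch give
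\begin{equation}\label{eq_cl}
2\dim W_w(L)\leq\max\{d_w+2,\;2d_w-(2g-2)\}.
\end{equation}

Fix a sufficiently ample divisor $S$. For $r>0$ put $e_u=\dim W_u(rL^++S)$. Let $u=rw+i$, where $W_w(L)\neq0$ and $i\in\{0,\dots,r-1\}^{n-1}$. The divisor $r\sum D_j$ has a section of exponent $i$. Hence $W_u(rL^++S)$ contains a copy of
\[
\bigl(W_w(L)\cdot H^0(H)|_T\bigr)^r\cdot H^0(T,S).
\]
By the base point free pencil trick this is a complete linear series of degree $r(d_w+HT)+ST$, up to a fixed part. So $e_u\geq r(d_w+2)$. Distinct pairs $(w,i)$ give distinct exponents $u$.

In case (i) we get $2r\dim W_w(L)\leq e_u$. Summing gives $2r^nh^0(L)\leq h^0(rL^++S)$, and we let $r\to\infty$.

In case (ii) take $r$ sufficiently divisible. For every $u\in\mathbb N^{n-1}$ we then have $\dim W_u(rL_0)\leq\min\{e_u,r(2g-2)\}$. For $u=rw+i$ as above, \eqref{eq_cl} yields
\[
2r\dim W_w(L)\leq 2e_u-\min\{e_u,r(2g-2)\}\leq 2e_u-\dim W_u(rL_0).
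\]
The last expression is nonnegative for all $u$. Summing, we obtain $2r^nh^0(L)\leq2h^0(rL^++S)-h^0(rL_0)$, and we let $r\to\infty$.
\end{proof}

\section{Refined Severi inequalities}\label{sec_refined}

\begin{proposition}\label{prop_double}
Let $X\dashrightarrow Z$ be a map of degree $2$ between admissible varieties of dimension $n\geq 2$, through which $a$ factors. Then $\Delta(X)\geq\Delta(Z)$.
\end{proposition}

\begin{proof}
On suitable models $X\to Z$ is a flat double cover branched over a smooth divisor in $|2L|$. Then $\vol(X)=2\vol(K_Z+L)$ and
\[
h^0(Z_m,K_Z+L)\geq\chi(X_m)-\chi(Z_m)=m^{2q}(\chi(X)-\chi(Z)),
\]
by generic vanishing and semicontinuity. Apply Lemma \ref{lem_cliff}(ii) on $Z_m$ to $K_Z+L$ and $L_0=K_Z$, with $H=H_m$ and $T$ the intersection of $n-1$ general members of $|H_m|$. Divide by $n!\,m^{2q}$ and let $m\to\infty$. The result is $2(\chi(X)-\chi(Z))\leq v(X)-v(Z)$.
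\end{proof}

For $\gamma\geq0$ put $\varphi_n(\gamma)=\int_0^1(1-t\gamma)_+^n\,dt$. If $\gamma_1,\dots,\gamma_c\geq0$, Jensen's inequality gives
\begin{equation}\label{eq_jensen}
\int_{[0,1]^c}\Bigl(1-\sum t_j\gamma_j\Bigr)_+^n\,dt\leq\varphi_n\Bigl(\sum\gamma_j\Bigr).
\end{equation}

\begin{proposition}\label{prop_fib}
Let $X$ be admissible and let $X\to B$ be a higher irrational pencil. Let $K$ be the pull-back of the canonical divisor of the canonical model of $X$, let $G_B$ be the Gauss divisor of $B$, and put $\gamma=K^{n-1}G_B/K^n$. Then
\[
2\chi(X)\leq\varphi_n(\gamma)\,v(X).
\]
\end{proposition}

\begin{proof}
Put $k=\dim B$. Let $Q_j$, for $1\leq j\leq c(B)$, be the effective quotients of a filtration of the normal bundle of $B$. The numbers $\gamma_j=K^{n-1}Q_j/K^n$ are nonnegative and have sum $\gamma$.

Write $K_X=K+E$ with $E\geq0$ exceptional over the canonical model, and put $M=K_X-\lceil E\rceil\leq K$. Topologically trivial line bundles descend to the canonical model, so every section of $K_X+\alpha$ vanishes on $\lceil E\rceil$. The same is true on $X_m$. Hence $h^0(X_m,M+\alpha)\geq m^{2q}\chi(X)$ for all $\alpha\in\Pic^0(B)$.

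Fix $m$ and a very ample divisor $H_B$ on $B$. Let $T\subset X_m$ be a connected component of the intersection of $k$ general members of $|H_B|$ and $n-k-1$ general members of $|H_m|$. It is a smooth curve contained in a smooth fibre over $B$. By adjunction its genus $g$ is at least $2$, and $MT\leq K_XT\leq2g-2$.

Reduce all these data modulo a large prime $p$. The divisor $K$ is semiample, so it stays nef. We apply Lemma \ref{lem_frob} to $Z=X_m$ and $B\to\Alb(B)$. The morphism $\widetilde Z\to Z$ has degree $p^k$. The curve $T$ lifts isomorphically to the smooth locus of $\widetilde Z$, where it is cut out transversally by $k$ members of $|H_B'|$ and $n-k-1$ members of $|H_m|$. Since $Q_j'T=0$, Lemma \ref{lem_cliff}(i) applies to every term of the sum in Lemma \ref{lem_frob}. Using also $M\leq K$ and \eqref{eq_kt}, we obtain
\begin{align*}
2\,n!\,p^{k+c(B)}m^{2q}\chi(X)
&\leq\sum_\nu\vol_{\widetilde Z}\Bigl(K+(n-k)H_m+\frac kpH_B-\sum_j\frac{\nu_j}{p}Q_j\Bigr)\\
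&\leq p^km^{2q}K^n\sum_\nu\Bigl(1+\frac{C_1}{m^2}+\frac{C_2}{p}-\sum_j\frac{\nu_j}{p}\gamma_j\Bigr)_+^n ,
\end{align*}
where $C_1$ and $C_2$ depend neither on $m$ nor on $p$. Let $p\to\infty$, then $m\to\infty$, and apply \eqref{eq_jensen}.
\end{proof}

Without a fibration there is no fibre on which to apply Clifford's theorem. We recover part of the factor $2$ from the divisor $J$. For $0<\gamma\leq1$ define
\[
R_n(\gamma)=\frac{3-\gamma}{2\varphi_n(\gamma)}=\frac{(n+1)\,\gamma\,(3-\gamma)}{2\bigl(1-(1-\gamma)^{n+1}\bigr)} .
\]

\begin{proposition}\label{prop_gauss}
Let $X$ be admissible of dimension $n\geq2$, and assume that its Gauss divisor $G$ is big. Then there is $\gamma\in(0,1]$ such that
\[
v\geq R_n(\gamma)\,\chi\qquad\text{and}\qquad v\geq\frac{G^n}{n!\,\gamma^n}.
\]
\end{proposition}

\begin{proof}
We may assume that the image of $a^*a_*\omega_X\to\omega_X$ is a line bundle $\O_X(P)$. Then $G\leq P\leq K_X$. The formation of $P$ commutes with the covers $X_m\to X$, and $h^0(X_m,P+\alpha)\geq m^{2q}\chi$ for all $\alpha\in\Pic^0(A)$.

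By Koll\'ar's vanishing theorem \cite{Ko} and Castelnuovo--Mumford regularity, the sheaf $a_{m*}\omega_{X_m}\otimes\O((n+1)H)$ is globally generated. Hence $D=P+(n+2)H_m$ is free on $X_m$, and it separates tangent vectors over the open set where $a_m$ is finite. Letting $m\to\infty$ we see that $P$ is nef, so $\vol(X)\geq P^n$. We set $\gamma=P^{n-1}G/P^n\in(0,1]$. The second inequality follows from \eqref{eq_kt}.

Let $C\subset X_m$ be the intersection of $n-1$ general members of $|D|$, and put $d=D^n$. The twists of $P-D=-(n+2)H_m$ have no sections on $X_m$ or on the intermediate intersections. Therefore
\begin{equation}\label{eq_restr}
h^0(C,P+\alpha)\geq m^{2q}\chi\quad\text{for all }\alpha\in\Pic^0(A).
\end{equation}

We claim that the ramification divisor of $C\to A$ has degree $r\leq\frac12JC$. Outside $J$ the map $a_m$ is an immersion. Let $E$ be a component of $J$ on $X_m$. The curve $C$ meets $E$ transversally and avoids any prescribed proper closed subset of $E$. There are two cases.

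Suppose that $E$ is not contracted by $a_m$. Then $a_m$ is finite over the image of a general point of $E$, and at such a point the kernel of $da_m$ is a line. Passing through the point tangentially to this line imposes $2(n-1)>\dim E$ conditions on the equations of $C$. So $C\to A$ is unramified along $C\cap E$.

Suppose that $V=a_m(E)$ has dimension at most $n-2$, and let $b$ be the order of the ideal of $V$ along $E$. At each point of $C\cap E$, some function on $A$ vanishes on $C$ to order exactly $b$. So the point contributes at most $b-1$ to $r$. Near a general point of $V$, choose coordinates on $A$ all but $\dim V$ of which vanish on $V$. Among any $n$ of them at least two vanish on $V$, and their differentials lie in $\Omega^1(\log E)(-bE)$. Hence $E$ has multiplicity at least $2b-1$ in $J$. This proves the claim.

Let $N_C$ and $N_1$ be the quotients of $T_A|_C$ and of $\widehat T|_C$ by the saturation of $T_C$. There is an exact sequence
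\[
0\to N_1\to N_C\to N|_C\to0 .
\]
The bundle $N_1$ contains $N_{C/X_m}=\O_C(D)^{\oplus(n-1)}$ with colength $JC-r\geq\frac12JC$. Saturating the partial sums, we get a filtration of $N_1$ whose quotients have degrees $y_1,\dots,y_{n-1}\geq d$. These satisfy
\[
y_1\cdots y_{n-1}\geq d^{n-1}\Bigl(1+\frac{JC}{2d}\Bigr).
\]
The bundle $N|_C$ has a filtration whose quotients have nonnegative degrees with sum $GC$.

Now apply Corollary \ref{cor_curve} to $P|_C$, which has degree at most $d$. We extend the integration in the first $n-1$ variables to the positive orthant and use
\[
\int_{[0,\infty)^{n-1}}\Bigl(s-\sum t_jy_j\Bigr)_+dt=\frac{s_+^n}{n!\,y_1\cdots y_{n-1}} .
\]
Together with \eqref{eq_restr} and \eqref{eq_jensen} this gives
\[
m^{2q}\chi\leq\frac{d}{n!}\cdot\frac{\varphi_n(GC/d)}{1+JC/(2d)} .
\]
As $m\to\infty$, we have $d/m^{2q}\to P^n$ and $GC/d\to\gamma$, while $JC/d$ tends to $P^{n-1}(K_X-G)/P^n\geq1-\gamma$. The first inequality follows.
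\end{proof}

We will need some numerical values. Put
\[
w_n(x)=n!\,(x/n)^n,\qquad g_n=\tfrac12(n^2+n+2).
\]

\begin{lemma}\label{lem_num}
For $n\geq 3$ the function $1/R_n$ is convex and decreasing. Moreover:
\begin{enumerate}
\item[(i)] for $n\geq3$, $R_n(2/n)>3$ and $w_n(2)\leq\frac{16}9$;
\item[(ii)] for $n\geq6$, $w_n(2)<1$, $R_n(1.8/n)>2.7$ and $w_n(1.8)<0.53$;
\item[(iii)] for $n\geq6$, $R_n(2.64/n)>4$ and $w_n(2.64)<g_n/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\lambda=1-\gamma$ we have
\[
\frac{n+1}{2R_n}=\Bigl(\lambda-1+\frac3{2+\lambda}\Bigr)+\sum_{j=3}^n\frac{\lambda^j}{2+\lambda},
\]
and each summand is convex and increasing in $\lambda\in[0,1]$. Next,
\[
R_n(x/n)=\frac x2\cdot\frac{3+(3-x)/n-x/n^2}{1-(1-x/n)^{n+1}},
\qquad
\frac{w_{n+1}(x)}{w_n(x)}=\frac{x}{(1+1/n)^n}.
\]
For $x\leq2$ this shows that $R_n(x/n)>3x/2$ and that $w_n(x)$ decreases with $n$. As $w_3(2)=16/9$, $w_6(2)=720/729$ and $w_6(1.8)=0.52488$, we get (i) and (ii).

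For $x=2.64$ and $n\geq6$ we have $3+(3-x)/n-x/n^2>2.986$ and $(1-x/n)^{n+1}\geq0.56^7>0.017$. Thus $R_n(x/n)>3.94/0.983>4$. Finally $w_6(2.64)<5.3<g_6/4$, and $w_{n+1}(x)/w_n(x)<1+1/n\leq g_{n+1}/g_n$ because $x<e<(1+1/n)^{n+1}$.
\end{proof}

\section{Volume and irregularity}\label{sec_vol}

\begin{proposition}\label{prop_degree}
Let $X$ be primitive of dimension $n\geq2$. If $c=1$, then $G^n\geq n+1$. If $c\geq2$, then $G^n\geq g_nc$. In particular $G^n\geq3c$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\mathbb P^{n+\sigma}$ be the Gauss image in its linear span, and let $\delta$ be the degree of $X\to\Sigma$. Then $G^n=\delta\deg\Sigma$, and $\sigma\geq n(c-1)$ by Proposition \ref{prop_prim}. Let $m$ be the dimension of the base of the maximal rationally connected fibration of a resolution of $\Sigma$.

First we show that $\delta\geq n-m+1$. This is a bound of Alzati and Pirola \cite{AP}, and we include a proof. Put $e=n-m$, which we may assume positive. A general fibre $\Phi$ has dimension $e$ and carries no holomorphic forms of positive degree. It is dominated, with some degree $\delta_0\leq\delta$, by a smooth variety carrying $1$-forms with $\eta_1\wedge\dots\wedge\eta_e\neq0$. Near a general point of $\Phi$, the $i$-th sheet gives forms $\eta_j^{(i)}$. Adjoin anticommuting variables $\epsilon_1,\dots,\epsilon_e$ and put $\xi_i=\sum_j\epsilon_j\eta_j^{(i)}$. These elements are even, so they commute. Their power sums vanish, since the coefficients are traces of holomorphic forms. Newton's identities give $\xi_1^{\delta_0}=0$, whereas $\xi_1^e\neq0$. Hence $\delta_0>e$.

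If $c=1$, then $\Sigma=\mathbb P^n$ and we are done. Assume from now on that $c\geq2$, so that $\sigma\geq n$.

By Castelnuovo's bound, a nondegenerate curve of degree $d$ in $\mathbb P^{\sigma+1}$ has geometric genus $g\leq\sum_{j\geq1}(d-1-j\sigma)_+$. If $d-1\leq l\sigma$ for a positive integer $l$, the sum is at most $(l-1)(d-1)/2$. Thus
\begin{equation}\label{eq_cast}
2g-2\geq(l-1)d\quad\Longrightarrow\quad d\geq l\sigma+2 .
\end{equation}
If $m\geq1$, a general linear section of $\Sigma$ of dimension $m$ dominates the base of the fibration. So it is not uniruled \cite{GHS}, and its resolution has pseudoeffective canonical class \cite{BDPP}. By adjunction and \eqref{eq_cast}, $\deg\Sigma\geq m\sigma+2$. If $\delta=1$, we can take $l=n+1$ in \eqref{eq_cast}, because $K_X\geq G$. We conclude that
\[
G^n\geq\begin{cases}
(n+1)(\sigma+1)&\text{if }m=0,\\
(n-m+1)(m\sigma+2)&\text{if }1\leq m<n,\\
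2(n\sigma+2)&\text{if }m=n\text{ and }\delta\geq2,\\
(n+1)\sigma+2&\text{if }\delta=1.
\end{cases}
\]
The bound is $n\sigma+2n$ if $m=1$, and is at least $(n+1)\sigma+2$ otherwise. In all cases $G^n\geq n\sigma+n+2\geq n^2(c-1)+n+2\geq g_nc$.
\end{proof}

\begin{lemma}\label{lem_divisor}
If $X$ is primitive with $c=1$ and $n\geq3$, then $v\geq4$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_known}(a),(c) we may assume that $\chi=1$ and that $a$ is birational onto $Y$. If $X$ is birational to a theta divisor, then $v=n+1$, since irreducible theta divisors have canonical singularities \cite{EL}.

Otherwise, by Pareschi's characterization of theta divisors \cite[Theorem 5.1]{Pr}, there is an $i$ with $0<i<n$ such that the locus $\{\alpha\mid h^i(K_X+\alpha)\neq0\}$ has a component of codimension at most $i+1$ in $\Pic^0(X)$. By \cite{GL,Si} this component has the form $\eta+T$, with $\eta$ torsion and $T$ an Abelian subvariety, and the image of $X$ in $T^\vee$ has dimension at most $n-i$. We have $\dim T\geq n-i$. As $X$ is primitive, $X\to T^\vee$ is surjective, so $\dim T=n-i$. Let $X\to B$ be a smooth model of its Stein factorization. The general fibre $F$ has dimension $i$.

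Let $X_1\to X$ be the cyclic \'etale cover defined by $\eta$, let $l$ be its degree, and let $X_1\to B_1$ be a smooth model of the Stein factorization over $B$. By Koll\'ar's theorems \cite{Ko} and generic vanishing \cite{Ha}, for general $\alpha\in T$ there is an equivariant isomorphism
\[
H^i(X_1,K_{X_1}+\alpha)\simeq H^0(B_1,K_{B_1}+\alpha).
\]
The faithful character corresponding to $\eta$ occurs on the left. So $B_1\to B$ has degree $l$, and $X_1\to B_1$ has general fibre birational to $F$. On a suitable model of $B$, the corresponding eigensheaf of $\omega_{B_1}$ gives a line bundle $L$ with $h^0(L+\alpha)\geq1$ for all $\alpha\in T$, whose pull-back is at most $K_{B_1}$. The Clifford--Severi inequality \cite{Ba,BPS1} gives $\vol(L)\geq(\dim B)!$, hence $v(B_1)\geq l$. By Theorem \ref{thm_known}(d),
\[
v(X)=v(X_1)/l\geq v(F)\geq2\chi(F).
\]
Since $F$ is birational to a subvariety of general type of $A$, we have $\chi(F)\geq1$ \cite[Theorem 3]{EL}. So only the case $\chi(F)=1$ remains.

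Suppose that the normalization of $B$ in $\mathbb C(B_1)$ has ramification index $s>1$ over some divisor. As $X_1\to X$ is \'etale, the restriction of $X\to B$ to a general curve in $B$ has a fibre of the form $sD$. The bundle $\O_D(D)$ is torsion, so $\chi(\O_F)=\chi(\O_{sD})=s\chi(\O_D)$, which is impossible. By purity the normalization is \'etale over $B$. Hence $B$ is of general type and $v(X)\geq v(F)v(B)\geq4$.
\end{proof}

\begin{proposition}\label{prop_vol}
Let $X$ be admissible.
\begin{enumerate}
\item[(i)] If $X$ is primitive and $n\geq2$, then $v\geq3c$.
\item[(ii)] If $X$ is not exceptional, then $v\geq2c+2$.
\item[(iii)] One always has $v\geq2c$. If $n\geq2$, then $v-\chi\geq c+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $n=2$ we have $v\geq v(Y)\geq3\chi(Y)\geq3c$, by Theorem \ref{thm_known}(f) and Proposition \ref{prop_prim}. Let $n\geq3$. By Lemma \ref{lem_divisor} we may assume $c\geq2$. Take $\gamma$ as in Proposition \ref{prop_gauss} and use Lemma \ref{lem_num}(i). If $\gamma\geq2/n$, then $v>3\chi\geq3c$. Otherwise $v\geq g_nc/w_n(2)\geq\frac{63}{16}c$.

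(ii) For $n=2$ this follows from Theorem \ref{thm_known}(f), because $\chi\geq1$ and a product of curves of genera $2$ and $g$ has $v=4(g-1)$ and $c=g$. Let $n\geq3$. If $c=0$, use Theorem \ref{thm_known}(c). If $X$ is primitive, use (i) and Lemma \ref{lem_divisor}.

Otherwise take a higher irrational pencil with primitive base $B$ and general fibre $F$. Then $c\leq c(B)+c(F)$. One of $B$ and $F$ has dimension at least $2$. Call its invariant $c_1$, and that of the other one $c_2$. By induction and Example \ref{ex_small},
\[
v\geq v(B)v(F)\geq(c_1+2)\max\{2,2c_2\}\geq2(c_1+c_2)+2 .
\]

(iii) For exceptional varieties see Example \ref{ex_small}. For the others use (ii) and $\chi\leq v/2$.
\end{proof}

\section{The Severi inequality with irregularity}\label{sec_main}

Theorem \ref{thm_main} is \eqref{eq_severi} when $c=0$. The remaining cases are covered by the next two propositions.

\begin{proposition}\label{prop_pencil}
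Let $X$ be admissible of dimension $n\geq3$, and let $X\to B$ be a higher irrational pencil with $k=\dim B$ minimal. Then $\Delta\geq2c$, and the inequality is strict if $k\geq2$.
\end{proposition}

\begin{proof}
The base $B$ is primitive, the general fibre $F$ is admissible, and $c\leq c(B)+c(F)$.

Suppose that $k=1$. A relatively minimal model over $B$ is minimal, because $B$ has positive genus. On it $K_X^n=K_{X/B}^n+2n\,c(B)\vol(F)$. Theorem \ref{thm_known}(e) and Proposition \ref{prop_vol}(iii) give
\begin{equation}\label{eq_curve}
\Delta\geq2c(B)\bigl(v(F)-\chi(F)\bigr)\geq2c(B)\bigl(c(F)+1\bigr)\geq2c .
\end{equation}

Suppose that $k\geq2$. Take $K$ and $\gamma$ as in Proposition \ref{prop_fib}, and put $x=n\gamma>0$. By Theorem \ref{thm_known}(d) and Proposition \ref{prop_vol}(i),
\[
v\geq3v(F)c(B).
\]
By \eqref{eq_kt}, \eqref{eq_fibre} and Proposition \ref{prop_degree},
\[
v\,x^k\geq\frac{n^k}{n!}K^{n-k}G_B^k\geq v(F)\,G_B^k\geq3v(F)c(B),
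\]
where the last self-intersection is computed on $B$. For $x\leq1$ we have $\varphi_n(\gamma)<1-x/2+x^2/6\leq1-x/3$, and $\varphi_n$ is decreasing. So Proposition \ref{prop_fib} yields
\[
\Delta\geq v\bigl(1-\varphi_n(\gamma)\bigr)>\tfrac13v\min\{1,x\}\geq v(F)c(B).
\]
If $F$ is not exceptional, the last term is at least $2(c(F)+1)c(B)\geq2c$. If $F$ is exceptional and $c<c(B)+c(F)$, it is at least $2c(F)c(B)\geq2(c(B)+c(F)-1)\geq2c$.

Finally let $F$ be exceptional with $q(X)=q(B)+q(F)$. Then $\Alb(F)$ is isogenous to a fixed Abelian subvariety of $A$. By Torelli's theorem the general fibres are birational to each other. Thus $X$ is birational to a diagonal quotient $(F\times B_1)/\Gamma$, where the finite group $\Gamma$ acts faithfully on both factors and $B_1/\Gamma$ is birational to $B$. The equality of irregularities says that $\Gamma$ acts trivially on $H^0(\Omega^1_F)$, hence by translations on $\Alb(F)$. An exceptional variety is birational to its Albanese image, which has trivial stabilizer. So $\Gamma$ is trivial and $X$ is birational to $F\times B$. By the minimality of $k$, the fibre $F$ is the symmetric square of Example \ref{ex_small}. Therefore
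\[
\Delta=3v(B)-2\chi(B)\geq2v(B)\geq6c(B)>2(c(B)+1)=2c. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop_nopencil}
Let $X$ be primitive of dimension $n\geq6$. Then $\Delta\geq2c$, and the inequality is strict if $c\geq2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_double} and induction on the degree of $a$, we may assume that $a$ is not composed with an involution. Then $\Delta\geq v/9$ by Theorem \ref{thm_known}(b). Take $\gamma$ as in Proposition \ref{prop_gauss} and put $x=n\gamma$, so that
\[
v\geq R_n(x/n)\,\chi,\qquad v\geq G^n/w_n(x).
\]
We use Lemma \ref{lem_num} and Proposition \ref{prop_degree} throughout.

\emph{The case $c\geq2$.} Here $G^n\geq g_nc\geq22c$. If $x\leq2$, then $v>22c$ and $\Delta\geq v/9>2c$. If $x\geq2.64$, then $v>4\chi$ and $\Delta>2\chi\geq2c$. On the interval $[2,2.64]$ consider the concave function
\[
x\longmapsto 1-\frac{2}{R_n(x/n)}-\frac{2w_n(x)}{g_n}.
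\]
It is greater than $\frac13-\frac1{11}$ at $x=2$ and greater than $\frac12-\frac12$ at $x=2.64$. So it is positive on the whole interval, and there
\[
\Delta\geq v\Bigl(1-\frac2{R_n(x/n)}\Bigr)>\frac{g_nc}{w_n(x)}\cdot\frac{2w_n(x)}{g_n}=2c .
\]

\emph{The case $c=1$.} By Lemma \ref{lem_divisor} we may assume $\chi\geq2$. If $x\geq2$, then $v>3\chi\geq2\chi+2$. Let $x<2$. Since $G$ is the pull-back of the Gauss divisor of $Y$, we have $v>G^n\geq7\deg a$. If $\deg a\geq3$, then $\Delta\geq v/9>2$.

There remains $\deg a=1$. For $\chi=2$ the bound $v>7$ is enough, and for $\chi\geq4$ so is $v\geq\frac52\chi$. For $\chi=3$, either $x\geq1.8$ and $v>8.1$, or $x<1.8$ and $v>13$. In both cases $v>2\chi+2$.
\end{proof}

\section{Varieties on the second Severi line}\label{sec_eq}

\begin{proof}[Proof of Theorem \ref{thm_eq}]
A higher irrational pencil forces $c\geq1$, so $c\geq1$ under either hypothesis. One implication is then Example \ref{ex_line}.

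Assume that $\Delta=2c$. By Propositions \ref{prop_pencil} and \ref{prop_nopencil}, $X$ is fibred over a curve $C$ of genus at least $2$, and equality holds throughout \eqref{eq_curve}. The general fibre $F$ has dimension at least $3$, so Proposition \ref{prop_vol}(ii) gives
\[
c(F)+1=v(F)-\chi(F)\geq\tfrac12v(F)\geq c(F)+1 .
\]
Hence $v(F)=2\chi(F)$, and $c(F)=0$ by Theorem \ref{thm_known}(a). It follows that $v(F)=2$ and $c=g(C)-1$. By Theorem \ref{thm_known}(c), the canonical model of $F$ is a double cover of its Albanese variety, defined by a principal polarization.

Let $\mathcal T$ be the Albanese torsor of the generic fibre, over the field $\mathbb C(C)$. Its Abelian variety is isogenous to the identity component of the kernel of $A\to\Alb(C)$, as both have dimension $n-1$. So it is the base change of a complex Abelian variety $A_0$. The double cover defines a line bundle $\Lambda$ on $\mathcal T$, which induces a principal polarization on $A_0$. Represent this polarization by $\Theta\in\Pic(A_0)$.

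Send a point $t$ of $\mathcal T$ to the pull-back of $\Lambda$ under the orbit map of $t$. Since the polarization is principal, this is an isomorphism from $\mathcal T$ to the component of the Picard scheme of $A_0$ containing $\Theta$, taken over $\mathbb C(C)$. The point corresponding to $\Theta$ identifies $(\mathcal T,\Lambda)$ with the constant pair $(A_0,\Theta)$.

Thus $X$ has a rational map of degree $2$ to $C\times A_0$. The normalization $X_0$ of $C\times A_0$ in $\mathbb C(X)$ is a flat double cover, defined by a reduced divisor $R\in|2(L_C\boxtimes\Theta)|$ with $\deg L_C\geq0$. Its canonical divisor is Cartier and ample. It remains to show that its singularities are canonical, and for this it suffices that the pair $(C\times A_0,\frac12R)$ is klt.

No non-klt centre dominates $C$, because the general fibre of $X_0\to C$ is the canonical model of $F$. Let $R_h$ be the horizontal part of $R$, and let $A_t$ be any fibre over $C$. The pair $(A_t,\frac12R_h|_{A_t})$ is log canonical by \cite[Proposition 3.5]{EL}. By inversion of adjunction \cite{Kw}, so is $(C\times A_0,\frac12R_h+A_t)$ near $A_t$. The coefficient of $A_t$ in $\frac12R$ is at most $\frac12$, so no non-klt centre lies in $A_t$.
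\end{proof}

\section{Partial results in dimension $3$, $4$ and $5$}\label{sec_partial}

In these dimensions only primitive varieties are left. The assumption $n\geq6$ was used solely for the numerical estimates in Proposition \ref{prop_nopencil}. A counterexample, if one exists, has an Albanese image with small Euler characteristic.

\begin{proposition}
Let $X$ be admissible with $3\leq n\leq5$. If \eqref{eq_main} fails, then $X$ is primitive and $q-n\leq\chi(Y)<4(q-n)$.
\end{proposition}

\begin{proof}
By \eqref{eq_severi} and Proposition \ref{prop_pencil}, $X$ is primitive. So $\chi(Y)\geq c$ by Proposition \ref{prop_prim}. By Proposition \ref{prop_double}, $a$ factors through a variety $Z$ with $\Delta(Z)\leq\Delta(X)<2c$ whose Albanese map is not composed with an involution. If $Z\to Y$ is birational, Theorem \ref{thm_known}(b) gives $\Delta(Z)\geq\frac12\chi(Y)$. Otherwise its degree is at least $3$, and $\Delta(Z)\geq\frac19v(Z)\geq\frac13v(Y)\geq\frac56\chi(Y)$. In both cases $\chi(Y)<4c$.
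\end{proof}

\begin{thebibliography}{BCHM}
\small
\bibitem[AP]{AP} A. Alzati, G. P. Pirola, \emph{On the holomorphic length of a complex projective variety}, Arch. Math. 59 (1992).
\bibitem[Ba]{Ba} M. A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).
\bibitem[BPS1]{BPS1} M. A. Barja, R. Pardini, L. Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020).
\bibitem[BPS2]{BPS2} M. A. Barja, R. Pardini, L. Stoppino, \emph{Higher dimensional Clifford--Severi equalities}, Commun. Contemp. Math. 22 (2020).
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
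\bibitem[Ca]{Ca} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. 104 (1991).
\bibitem[Co1]{Co1} F. Conti, \emph{Surfaces close to the Severi lines}, Math. Nachr. 295 (2022).
\bibitem[Co2]{Co2} F. Conti, \emph{Surfaces close to the Severi lines in positive characteristic}, arXiv preprint (2021).
\bibitem[DL]{DL} J. Du, S. Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410.
\bibitem[DLL]{DLL} J. Du, S. Ling, X. L\"u, \emph{The Noether inequality for surfaces with maximal Albanese dimension}, arXiv:2612.46764.
\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997).
\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
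\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).
\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem[Ha]{Ha} C. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004).
\bibitem[HZ]{HZ} Y. Hu, T. Zhang, \emph{Relative Severi inequality for fibrations of maximal Albanese dimension over curves}, Forum Math. Sigma 10 (2022).
\bibitem[Ji]{Ji} Z. Jiang, \emph{On Severi type inequalities}, Math. Ann. 379 (2021); arXiv:1901.11207.
\bibitem[Kw]{Kw} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).
\bibitem[Ka]{Ka} Y. Kawamata, \emph{A product formula for volumes of varieties}, appendix to D.-Q. Zhang, \emph{Small bound for birational automorphism groups of algebraic varieties}, Math. Ann. 339 (2007).
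\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).
\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[LZ]{LZ} X. Lu, K. Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019).
\bibitem[Ma]{Ma} M. Manetti, \emph{Surfaces of Albanese general type and the Severi conjecture}, Math. Nachr. 261--262 (2003).
\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, \emph{Severi type inequalities for irregular surfaces with ample canonical class}, Comment. Math. Helv. 86 (2011).
\bibitem[Pa]{Pa} R. Pardini, \emph{The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).
\bibitem[Pr]{Pr} G. Pareschi, \emph{Basic results on irregular varieties via Fourier--Mukai methods}, in Current Developments in Algebraic Geometry, MSRI Publ. 59 (2012).
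\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. 150 (2009).
\bibitem[Si]{Si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
\bibitem[Su]{Su} X. Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. 173 (2008).
\bibitem[Ta]{Ta} S. Takagi, \emph{Fujita's approximation theorem in positive characteristics}, J. Math. Kyoto Univ. 47 (2007).
\bibitem[Tr]{Tr} V. Trivedi, \emph{Hilbert--Kunz density function and Hilbert--Kunz multiplicity}, arXiv:1510.03294.
\bibitem[Vi]{Vi} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983).
\bibitem[Zh1]{Zh1} T. Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014).
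\bibitem[Zh2]{Zh2} T. Zhang, \emph{Relative Clifford inequality for varieties fibered by curves}, arXiv:1706.06523.
\end{thebibliography}

\end{document}
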